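\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ord}{\operatorname{ord}}

\title{Linear independence of hypergeometric values\\ away from the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
David, Hirata-Kohno and Kawashima proved that $1$ and the values of ${}_rF_{r-1}$ and of its first $r-1$ derivatives at $m$ points of a number field $K$ are linearly independent over $K$, when the points are very close to the origin. For equations with primitive infinite monodromy, we remove the origin from this statement. It is enough that the points be close \emph{to one another}, at relative distance $H^{-\varepsilon}$ for a large bound $H$ on their heights. The function may be any non-zero solution of the hypergeometric equation, with arbitrary complex or $p$-adic initial values. Unless a pair of the points lies on one of finitely many curves, linear independence holds after deleting at most $r$ points, and the number $r$ is best possible. We deduce the linear independence of all $rm+1$ numbers at the points $\zeta+\alpha_i/\beta$ for all but finitely many $\beta$. Apart from one symmetric configuration, the centre $\zeta$ is any algebraic point at which the solution has no logarithm, inside or outside the disc of convergence. The proof uses graded Pad\'e approximation along subvarieties and an arithmetic zero estimate for a generalized Wronskian.
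\end{abstract}

\section{Introduction}

The classical theorems on values of $G$-functions, due to A.~I.~Galochkin \cite{Ga}, E.~Bombieri \cite{Bo}, G.~V.~Chudnovsky \cite{Ch} and Y.~Andr\'e \cite{An1}, concern a point close to the origin; see M.~Orr \cite{Or} for explicit versions. For the generalized hypergeometric function, S.~David, N.~Hirata-Kohno and M.~Kawashima \cite[Theorem 2.1]{DHK1}, \cite[Theorem 2.3]{DHK2} obtained an explicit criterion at several points $\alpha_1/\beta,\dots,\alpha_m/\beta$, over any number field and at any place. For rational integers at the real place it has the form $|\beta|>c\max|\alpha_i|^{rm+1}$. Kawashima \cite{Ka} has a criterion of the same type for multiple polylogarithms. The origin is special in all these works because the Taylor coefficients there are algebraic. At another centre the expansion involves constants of unknown arithmetic nature.

Much less is known elsewhere. S.~Fischler and T.~Rivoal \cite{FR} and L.~Mistiaen \cite{Mi} treat points outside the disc of convergence, but bound from below the dimension spanned by a large family of values. M.~Nagata \cite{Na} obtained Liouville-type inequalities and counting bounds for points at which $G$-functions take rational values. For $r=2$ one can use periods of abelian varieties, as J.~Wolfart does in \cite{Wo}, but this tool is not available for general $r$.

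In this article we allow a cluster of points in any position, and any solution of the differential equation. For linear or symplectic monodromy, we show that the values on the cluster satisfy at most $r$ independent linear relations. This explains the role of the origin in \cite{DHK1}: a point at which the initial values lie in $K$ uses up all the available relations. It also yields full linear independence near a fixed algebraic centre, outside a finite set.

We eliminate the unknown initial values by a determinant. This leaves a polynomial relation between the matrices which transport solutions from one point to another, and we study it with one variable for each point. The auxiliary functions are a form of the graded Pad\'e approximations of Chudnovsky \cite{Ch}, developed by W.~Zudilin \cite{Zu}. A related device appears in the work of B.~Adamczewski and C.~Faverjon on Mahler's method \cite{AF}. The descent through subvarieties follows the pattern of the product theorem of G.~Faltings \cite{Fa}, of which we prove the elementary substitute that we need.

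\section{Notations and main result}

Let $K$ be a number field. For a place $u$ of $K$, let $|\cdot|_u$ extend the usual real or $p$-adic absolute value, and put $n_u=[K_u:\Q_u]/[K:\Q]$. Put $\varepsilon_u=1$ if $u$ is infinite and $\varepsilon_u=0$ otherwise. The height of $z\in K$ is
$$\h(z)=\log \mathrm{H}(z)=\sum_u n_u\log\max(1,|z|_u).$$
We fix a place $v$ and denote by $\C_v$ the completion of an algebraic closure of $K_v$.

Let $r\ge2$ and $a_1,\dots,a_r,b_1,\dots,b_{r-1}\in\Q$, with $b_j\notin\Z_{\le0}$. Put $b_r=1$ and $\theta=x\,d/dx$. The series
$$F(x)={}_rF_{r-1}\biggl(\begin{matrix}a_1,\dots,a_r\\ b_1,\dots,b_{r-1}\end{matrix}\biggm|x\biggr)=\sum_{k\ge0}\frac{(a_1)_k\cdots(a_r)_k}{(b_1)_k\cdots(b_r)_k}x^k$$
satisfies
\begin{equation}\label{eq}
\prod_{j=1}^r(\theta+b_j-1)\,y=x\prod_{j=1}^r(\theta+a_j)\,y.
\end{equation}
The $r$ contiguous values at $z\in K\setminus\{0\}$ considered in \cite{DHK1} span the same $K$-vector space as $F(z),\dots,F^{(r-1)}(z)$. We assume throughout that the monodromy of \eqref{eq} is irreducible, primitive and infinite. Explicitly:
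\begin{itemize}
\item no difference $a_i-b_j$ is an integer;
\item for no integer $k\ge2$ are both multisets $\{a_i\}$, $\{b_j\}$ invariant modulo $\Z$ under addition of $1/k$;
\item $F$ is transcendental.
\end{itemize}
Let $G$ be the differential Galois group, which is the Zariski closure of the monodromy group. Its identity component $G^0$ is then $\mathrm{SL}_r$, $\mathrm{Sp}_r$, or $\mathrm{SO}_r$ with $r\ge3$, by \cite[Theorem 6.5]{BH} and \cite[\S3.5]{Kz}.

Consider an irreducible plane curve over $\overline{\Q}$, other than the diagonal, on which both coordinates are non-constant. We call it \emph{exceptional} if the joint Galois group of the two pull-backs of \eqref{eq} to it does not contain $G^0\times G^0$. These curves come from algebraic transformations of \eqref{eq}. There are only finitely many of each degree (Lemma \ref{curves}). A family of points is \emph{$d$-free} if no pair $(z_i,z_j)$ with $i\ne j$ lies on an exceptional curve of degree at most $d$.

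\begin{theorem}\label{main}
For $m\ge1$ there is an effectively computable $C$, depending only on $m$ and the parameters, with the following property. Let $z_0,\dots,z_m\in K\setminus\{0,1\}$ be distinct, and put
$$\ell=-n_v\log\frac{\max_i|z_i-z_0|_v}{\min(|z_0|_v,|1-z_0|_v)}.$$
Suppose that, for some $\kappa\ge1$,
$$\max_i\h(z_i)\le\kappa\ell,\qquad \ell\ge(2\kappa)^C,$$
and the points are $(2\kappa)^C$-free. Let $y\in\C_v[[x-z_0]]$ be any non-zero solution of \eqref{eq}. Consider the numbers
$$1,\qquad y^{(s)}(z_i)\quad(0\le i\le m,\ 0\le s\le r-1).$$
\begin{itemize}
\item[$(i)$] They become linearly independent over $K$ after deleting at most $r$ of the points.
\item[$(ii)$] If $G^0\ne\mathrm{SO}_r$, they span a $K$-vector space of dimension at least $rm+1$.
\item[$(iii)$] If $y\in K[[x-z_0]]$, they become linearly independent over $K$ after deleting $z_0$.
\end{itemize}
\end{theorem}

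Both bounds are best possible. For any $r$ of the points, linear algebra gives a non-zero solution with rational values at all of them, so all $r$ must be deleted. A solution as in $(iii)$ gives equality in $(ii)$.

When the centre is fixed, the heights need not be comparable and the centre may be singular. Let $\zeta\in\mathbb{P}^1(K)$. If $\zeta=\infty$, read $1/x$ for $x-\zeta$. Let $e$ be a common denominator of the parameters if $\zeta\in\{0,1,\infty\}$, and $e=1$ otherwise. Put $\varpi=(x-\zeta)^{1/e}$. A \emph{solution without logarithm at $\zeta$} is a non-zero solution $y\in\C_v((\varpi))$. Its values at $z$ are computed with any choice of the root $(z-\zeta)^{1/e}$. Every non-zero local solution is of this kind in each of the following cases:
$$\zeta\notin\{0,1,\infty\};\qquad \zeta=1\text{ and }\textstyle\sum a_i-\sum b_j\notin\Z;\qquad \zeta=\infty\text{ and the $a_i$ are distinct modulo }\Z.$$

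\begin{theorem}\label{fixed}
There is an effectively computable $C$, depending only on $m$, $\zeta$ and the parameters, with the following property. Let $z_1,\dots,z_m\in K\setminus\{0,1,\zeta\}$ be distinct, and put $\ell_i=-n_v\log|z_i-\zeta|_v$. Suppose that, for some $\kappa\ge1$,
$$\h(z_i)\le\kappa\ell_i,\qquad \ell_i\ge(2\kappa)^C\qquad(1\le i\le m),$$
and the points are $(2\kappa)^C$-free. Let $y$ be a solution without logarithm at $\zeta$. Then the numbers
\begin{equation}\label{numbers}
1,\qquad y^{(s)}(z_i)\quad(1\le i\le m,\ 0\le s\le r-1)
\end{equation}
become linearly independent over $K$ after deleting at most $r$ of the points. No deletion is needed if $y\in K((\varpi))$.
\end{theorem}

For $\zeta=0$ and $y=F$ this gives back the conclusion of \cite[Theorem 2.1]{DHK1}. At other centres we obtain the same conclusion outside a finite set.

\begin{corollary}\label{cor}
Fix $K$, $v$, $m$, $\varepsilon>0$ and a solution $y$ without logarithm at $\zeta\in\mathbb{P}^1(K)$.
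\begin{itemize}
\item[$(i)$] There are a finite set $S\subset K$ and an integer $d$ such that the $rm+1$ numbers \eqref{numbers} are linearly independent over $K$ for all $d$-free families of distinct points $z_i\in K\setminus S$ with $|z_i-\zeta|_v\le\mathrm{H}(z_i)^{-\varepsilon}$.
\item[$(ii)$] Let $\alpha_1,\dots,\alpha_m\in K\setminus\{0\}$ be distinct. If $\zeta=1/2$, assume that no two of them are opposite. Put $z_i=\zeta+\alpha_i/\beta$, or $z_i=\beta/\alpha_i$ if $\zeta=\infty$. Then the numbers \eqref{numbers} are linearly independent over $K$ for all but finitely many $\beta\in K$ with $|\beta|_v\ge\mathrm{H}(\beta)^{\varepsilon}$.
\end{itemize}
\end{corollary}

For example, continue $F={}_4F_3(\frac15,\frac25,\frac35,\frac45;1,1,1\,|\,x)$ to $\C\setminus[1,\infty)$. Then $1$ and the $4m$ numbers $F^{(s)}(-n),F^{(s)}(-2n),\dots,F^{(s)}(-mn)$, $0\le s\le3$, are linearly independent over any given number field for all large integers $n$.

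\begin{remark}
Exceptional curves must be excluded. For $F={}_2F_1(\frac12,\frac12;1\,|\,x)$, Pfaff's transformation gives
$$nF\Bigl(\frac{2n+1}{(n+1)^2}\Bigr)=(n+1)F\Bigl(-\frac{2n+1}{n^2}\Bigr).$$
The set $S$ must depend on $y$, since any given point is a zero of some solution. Our proof does not bound the heights of its elements.
\end{remark}

\begin{remark}
One would like finiteness of the exceptions with no condition of proximity at all. We do not prove this, nor Corollary \ref{cor} for solutions with a logarithm at $\zeta$. Theorem \ref{main} does apply to clusters near such a point. We do not compute $C$ or give a measure, so at the origin the numerical criteria and measures of \cite{DHK1,DHK2}, which also allow more parameters, are not superseded.
\end{remark}

Sections \ref{pade}--\ref{est} deal with an arbitrary system satisfying Galochkin's condition. Section \ref{pade} constructs the approximants, Section \ref{nonvan} proves the zero estimate, and Section \ref{est} contains the local estimates. Section \ref{proof} derives a general statement, Theorem \ref{general}, and then the results above.

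\section{Pad\'e approximation along a subvariety}\label{pade}

\subsection{Preliminaries}

Let $K_0\subset K$ be a number field and $A\in M_r(K_0(x))$. Let $T\in K_0[x]\setminus\{0\}$ have integral coefficients and be such that $TA$ is polynomial. Put
$$A_0=1,\qquad A_{k+1}=A_k'+A_kA,\qquad \Gamma_k=T^kA_k/k!.$$
The $\Gamma_k$ are polynomial matrices, and their coefficients grow at most geometrically at the infinite places. Fix $\delta\ge\max(0,\deg T-1)$ with $\deg\Gamma_k\le\delta k$. We assume \emph{Galochkin's condition}: there are positive integers $d_k$ of at most geometric growth such that $d_k\Gamma_j$ has integral coefficients for $j\le k$. By the theorem of the Chudnovskys \cite[Theorem VIII.1.5]{DGS}, this holds if $Y'=AY$ has a solution vector whose entries are $G$-functions linearly independent over $\overline{\Q}(x)$.

The transport matrix
$$U(x,x')=\sum_{k\ge0}\Gamma_k(x')\Bigl(\frac{x-x'}{T(x')}\Bigr)^k$$
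satisfies $\partial_xU=A(x)U$, $\partial_{x'}U=-UA(x')$ and $U(x,x)=1$.

We consider a point $z=(z_j)_{j\in J}\in K^J$, weights $w_j\ge1$ and a number $\kappa\ge1$, with
$$T(z_j)\ne0,\qquad \h(z_j)\le\kappa w_j\qquad(j\in J).$$
Put $w=\min_jw_j$. We treat two situations together.
\begin{itemize}
\item[(A)] \emph{Moving centre.} Here $J=\{0,\dots,m\}$, all weights equal $w$, and the $z_j$ are distinct with
$$|z_j-z_0|_v\le R_0\exp(-w/n_v),\qquad R_0=|T(z_0)|_v\max(1,|z_0|_v)^{-\delta}.$$
We put $Y_k=\Gamma_k(x_0)$ and $X_i=(x_i-x_0)/T(x_0)$.
\item[(B)] \emph{Fixed centre.} Here $J=\{1,\dots,m\}$ and $0<|z_j|_v\le\exp(-w_j/n_v)$. We are given an $r\times r'$ matrix $Y=\sum Y_kx^k$ of $G$-functions over $K_0$ with $Y'=AY$. We put $X_i=x_i$ and $R_0=1$.
\end{itemize}
In both cases let $\Phi_i=\sum_kY_kX_i^k$ for $1\le i\le m$. Thus $\Phi_i$ is $U(x_i,x_0)$ or $Y(x_i)$. If $w$ is large, as we assume, it converges at $z$ for the place $v$. Denote its value by $\tau_i$, and put $\tau=(\tau_1,\dots,\tau_m)$.

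Fix an integer $D\ge1$. The letter $c$ denotes effectively computable positive constants, not always the same, depending only on $m$, $D$, $A$, $T$, $\delta$ and $Y$. An integer $N$ will tend to infinity. The symbol $O(\cdot)$ and the phrase ``$N$ large'' may depend on all data except $N$.

For a series $g=\sum g_kt^k$ and a family of radii $\rho$, let $\|g\|_{u,\rho}$ be $\sum|g_k|_u\rho^k$ if $u$ is infinite, and $\sup|g_k|_u\rho^k$ otherwise. For vectors and matrices the sum or supremum runs over all entries. These norms are submultiplicative. We omit $\rho$ when all radii are $1$. For a non-zero polynomial, or vector or matrix of polynomials, put $\h(P)=\sum_un_u\log\|P\|_u\ge0$.

A multi-index $k$ has weight $|k|_w=\sum k_jw_j$. We write $\deg_w$ for the greatest weight of a term and $\ord$ for the least. The \emph{size} of $P\in K[x]\setminus\{0\}$, where now $x=(x_j)_{j\in J}$, is
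$$s(P)=\deg_wP+w\,\h(P).$$
Gelfond's inequality \cite[\S1.6]{BG} gives, for any number of factors,
\begin{equation}\label{gelfond}
\sum_l s(P_l)\le c\,s\Bigl(\prod_lP_l\Bigr).
\end{equation}

\begin{definition}
Let $B\ge2\kappa$. A \emph{$B$-chart} is a possibly empty sequence of polynomials $f_1,\dots,f_\sigma\in K[x]$, with distinct indices $j_1,\dots,j_\sigma\in J$, such that for each $a$:
\begin{itemize}
\item $f_a(z)=0$ and $(\partial f_a/\partial x_{j_a})(z)\ne0$;
\item $f_a$ does not involve $x_{j_1},\dots,x_{j_{a-1}}$;
\item $s(f_a)\le Bw_i$ for every variable $x_i$ occurring in $f_a$.
\end{itemize}
\end{definition}

Given a chart, put $I=J\setminus\{j_1,\dots,j_\sigma\}$ and $t=(t_i)_{i\in I}$. There is a unique $\xi\in K[[t]]^J$ with $\xi(0)=z$, with $\xi_i=z_i+t_i$ for $i\in I$, and with $f_a(\xi)=0$ for all $a$. Its Zariski closure $W$ is the component through $z$ of the zero set of the $f_a$. It is geometrically irreducible, smooth at $z$ and of dimension $|I|$. Since $\deg f_a\le B$, B\'ezout's theorem gives $\deg W\le B^{m+1}$.

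We may assume that the leading coefficient of $f_a$ in $x_{j_a}$ does not vanish at $\xi$. Indeed, deleting leading terms whose coefficients vanish at $\xi$ preserves $\xi$ and the three conditions.

\begin{lemma}\label{reduce}
Let $X\ge\max w_j$. On the polynomials with $\deg_wP\le X$ there is a linear map whose kernel consists of polynomials vanishing at $\xi$. Its matrix has at most $B^c\prod_{i\in I}(X/w_i)$ rows and height at most $B^cX/w+O(\log X)$.
\end{lemma}

\begin{proof}
Put $f=f_1$ and $j=j_1$. Let $n\le B$ be the degree of $f$ in $x_j$, let $f^*$ be its leading coefficient, and put $n'=\lfloor X/w_j\rfloor$. For $k=n+n'-1,\dots,n$ in turn, replace $P$ by $f^*P-P_kx_j^{k-n}f$, where $P_k$ is the current coefficient of $x_j^k$. Each step multiplies $P(\xi)$ by $f^*(\xi)\ne0$, and multiplies the norm by at most $2^{\varepsilon_u}\|f\|_u$. The result has degree less than $B$ in $x_j$ and weighted degree at most $(B+1)X$. The total contribution to the height is at most $n'(\h(f)+1)\le(B+1)X/w$.

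Repeat with $f_2,\dots,f_\sigma$, which do not involve the variables already treated. The final polynomial has degree less than $B$ in each $x_{j_a}$ and weighted degree at most $B^cX$. Counting its possible monomials gives the lemma.
\end{proof}

\subsection{Construction of Pad\'e approximants}\label{constr}

Fix a $B$-chart with $I\ne\emptyset$, and put $E_j=U(z_j,\xi_j)\in\mathrm{GL}_r(K[[t]])$. The $E_j^{-1}$ are fundamental matrices of the pull-backs of the system to $W$. They generate a Picard--Vessiot extension of $\overline K(\xi)$ for the derivations $\partial/\partial t_i$. Let $\cG_W\subset\mathrm{GL}_r^J$ be its Galois group, acting by $E_j\mapsto\gamma_jE_j$. For $\gamma\in\mathrm{GL}_r^J$ and matrices $Z=(Z_1,\dots,Z_m)$ of the same shape as $\tau$, put
$$\gamma\cdot Z=(\gamma_iZ_i\gamma_0^{-1})_i\ \text{ in case (A)},\qquad \gamma\cdot Z=(\gamma_iZ_i)_i\ \text{ in case (B)}.$$

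Let $\lambda\in K[Z]$ have degree at most $D$ and satisfy $\lambda(\tau)=0$. We call $\lambda$ \emph{non-degenerate} on the chart if the function $\gamma\mapsto\lambda(\gamma\cdot\tau)$ vanishes identically on no connected component of $\cG_W$. We assume this in the rest of the construction. Write
$$\Lambda(Z)=\lambda(E\cdot Z)=\sum_\mu\Lambda_\mu Z^\mu,\qquad \Lambda_\mu\in K[[t]].$$
By the differential equations, $E\cdot\Phi(\xi)$ is constant, so it equals $\tau$. Hence
\begin{equation}\label{relation}
\sum_\mu\Lambda_\mu\,\Phi(\xi)^\mu=0\quad\text{in }K_v[[t]].
\end{equation}

\begin{lemma}\label{few}
Let $0<\eta<1$. There are an integer $q\le c\eta^{-2}$, monomials $g_1,\dots,g_p$ of degree $q$ in the $\Lambda_\mu$ which are linearly independent over $K(\xi)$, and an integer $p'\le\eta p$, such that $p\ge1$ and
$$M(\xi)\,g_l=\sum_{j=1}^{p'}M_{lj}(\xi)\,g_j\qquad(1\le l\le p).$$
Here $M$ and the $M_{lj}$ are polynomials over $K[x]$ of degree at most $pD$ in the entries of the $\Phi_i$, and $M(\xi)\ne0$.
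\end{lemma}

\begin{proof}
Let $V_q$ be the $K(\xi)$-span of the monomials of degree $q$ in the $\Lambda_\mu$. Its dimension $p_q$ satisfies $1\le p_q\le(q+1)^c$. If $p_q-p_{q-1}>\eta p_q$ for $1\le q\le Q$, then $p_Q\ge\exp(\eta Q)$. So there is $q\le c\eta^{-2}$ with $p':=p_q-p_{q-1}\le\eta p_q$. Let $g_1,\dots,g_p$ be a basis of $V_q$ made of monomials.

Let $\Omega$ be an algebraically closed field containing $\C_v[[t]]$, and let $\mathcal R=K(\xi)[E,E^{-1}]$. As $\overline K$ and $K[[t]]$ are linearly disjoint over $K$, the ring $\mathcal R\otimes_K\overline K$ is the Picard--Vessiot ring. The torsor theorem \cite[Theorem 1.28 and Appendix D]{PS} identifies $\mathcal R\otimes_{K(\xi)}\Omega$ with the coordinate ring of $\cG_W$ over $\Omega$, sending $E\otimes1$ to the function $\gamma\mapsto\gamma E$. The element $\omega=\sum\Lambda_\mu\otimes\Phi(\xi)^\mu$ becomes $\gamma\mapsto\lambda(\gamma\cdot\tau)$. By non-degeneracy it is not a zero divisor.

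Multiplication by $\omega$ therefore embeds $V_{q-1}\otimes\Omega$ in $V_q\otimes\Omega$. By \eqref{relation}, the multiplication map $V_q\otimes\Omega\to\Omega$ kills the image. We obtain $p-p'$ independent linear relations among the $g_l$. After clearing denominators, their coefficients are linear forms in the $\Phi(\xi)^\mu$ over $K[\xi]$. Renumber the $g_l$ and apply Cramer's rule.
\end{proof}

We regard the $M_{lj}$ as power series in $X_1,\dots,X_m$ with coefficients in $K[x]$, and give $X_i$ the weight $w_i$. Write $x_I=(x_i)_{i\in I}$.

\begin{proposition}\label{approx}
Let $\Theta\ge1$. The data of Lemma \ref{few} can be chosen with $p,q\le(B\Theta)^c$ so that the following holds. For every large $N$ there is a non-zero $P=(P_1,\dots,P_p)\in K[x_I]^p$ with
$$\deg_wP\le N,\qquad \h(P)\le(B\Theta)^cN/w,$$
such that, in each series $R_j=\sum_lP_lM_{lj}$ $(1\le j\le p')$, the sum of the terms of weight at most $\Theta N$ in the $X_i$ vanishes at $\xi$.
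\end{proposition}

\begin{proof}
Put $L=\Theta N$. The terms in question have total degree at most $L/w$ in the $X_i$. In their sum, substitute for $X_i$ its expression in $x$, and in case (A) multiply by $T(x_0)^{\lfloor L/w\rfloor}$. For large $N$ we get a polynomial of weighted degree at most $cL$, depending linearly on $P$.

Up to a fixed factor, $d_{\lfloor L/w\rfloor}^{\,pD}$ is a denominator for this linear map. (In case (B) we enlarge $d_k$ so that it also clears the denominators of $Y_0,\dots,Y_k$.) At the infinite places its matrix has norm at most $c^{L/w}N^{O(1)}$. Composing with the map of Lemma \ref{reduce}, we get a system of height at most $(cp+B^c)L/w+O(\log N)$, with at most
$$\eta p\,B^c\Theta^{|I|}\prod_{i\in I}(N/w_i)$$
equations. The number of unknowns is at least $p\prod_{i\in I}(N/w_i)/|I|!$. With $\eta=(B\Theta)^{-c}$ for a suitable $c$, this is at least twice the number of equations. Siegel's lemma over $K$ \cite[\S2.9]{BG} then gives a non-zero solution whose height exceeds that of the system by at most $O(\log N)$.
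\end{proof}

The auxiliary function is $g=\sum_lP_l(\xi)g_l\in K[[t]]$. It is not zero, since the $g_l$ are independent over $K(\xi)$ and the $P_l$ involve only $x_I$. It satisfies
\begin{equation}\label{remainder}
M(\xi)\,g=\sum_{j=1}^{p'}R_j(\xi)\,g_j.
\end{equation}

\section{Non-vanishing of a generalized Wronskian and the zero estimate}\label{nonvan}

This section proves the following statement.

\begin{proposition}\label{extend}
If $\ord g>N$ for all large $N$, the chart can be extended by one polynomial to a $(B\Theta)^c$-chart.
\end{proposition}

\subsection{First step}

\begin{lemma}\label{wronskian}
For large $N$ there is $\Delta\in K[x]$ with
$$\Delta(\xi)\ne0,\qquad \ord\Delta(\xi)\ge\ord g-O(1),\qquad s(\Delta)\le(B\Theta)^cN.$$
\end{lemma}

\begin{proof}
The substitution $Z\mapsto E\cdot Z$ acts on polynomials of degree at most $D$. Let $\mathsf L$ be the $q$-th symmetric power of its matrix. Its order is $n\le(q+1)^c$. It is invertible over $K[[t]]$, and the differential equations for $E$ show that $(\partial\mathsf L/\partial t_i)\mathsf L^{-1}$ has entries in $K(\xi)$. The column of all monomials of degree $q$ in the $\Lambda_\mu$ is $\mathsf L$ times a constant column. Complete $P$ by zeros to a row of length $n$. Then $g$ lies in the $K$-span of the entries of $P(\xi)\mathsf L$. After multiplying $\mathsf L$ on the right by an element of $\mathrm{GL}_n(K)$, we may write
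$$P(\xi)\mathsf L=(\phi_1,\dots,\phi_b,0,\dots,0),\qquad\phi_1=g,$$
with $\phi_1,\dots,\phi_b$ linearly independent over $K$.

Linearly independent power series have a non-zero generalized Wronskian \cite{BD}. That is, there are derivatives $\partial^{k_1},\dots,\partial^{k_b}$ of order less than $b$ with $\mathsf W=\det(\partial^{k_i}\phi_j)\ne0$. The first column shows that $\ord\mathsf W\ge\ord g-O(1)$.

There is $Q\in K[x]$, independent of $N$, with $Q(\xi)\ne0$ and
$$Q(\xi)\,\partial^k(P(\xi)\mathsf L)=P^{[k]}(\xi)\,\mathsf L$$
for all $k$ of order less than $n$. Here the row $P^{[k]}$ is obtained from $P$ by a differential operator with polynomial coefficients independent of $N$. The matrix with rows $P^{[k_i]}(\xi)$ has rank $b$, and all its maximal minors are multiples of $\mathsf W$ in $K[[t]]$. Take for $\Delta$ a maximal minor of $(P^{[k_i]})_i$ which is not zero at $\xi$. Then $s(\Delta)\le n(N+w\,\h(P))+O(\log N)$, and Proposition \ref{approx} gives the bound.
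\end{proof}

\subsection{Second step}

The next two lemmas hold for every $B$-chart.

\begin{lemma}\label{eliminate}
Let $\Delta\in K[x]$ with $\Delta(\xi)\ne0$. There is a non-zero $\Delta^*\in K[x_I]$ such that $\Delta(\xi)$ divides $\Delta^*(\xi)$ in $K[[t]]$ and $s(\Delta^*)\le B^cs(\Delta)$.
\end{lemma}

\begin{proof}
We eliminate $x_{j_1},\dots,x_{j_\sigma}$ in turn. Put $f=f_a$ and $j=j_a$, and suppose that $\Delta$ involves $x_j$. Let $n\le B$ and $n'\le s(\Delta)/w_j$ be the degrees of $f$ and $\Delta$ in $x_j$. With a new variable $X$, write
$$\operatorname{Res}_{x_j}(f,X-\Delta)=\sum_{k=0}^n\Delta_kX^k.$$
Up to sign, $\Delta_n$ is a power of the leading coefficient of $f$, so $\Delta_n(\xi)\ne0$. Also $\sum_k\Delta_k(\xi)\Delta(\xi)^k=0$. If $k$ is least with $\Delta_k(\xi)\ne0$, then $\Delta(\xi)$ divides $\Delta_k(\xi)$.

The polynomial $\Delta_k$ is homogeneous of degree $n-k$ in the coefficients of $\Delta$. The Sylvester determinant thus gives $\|\Delta_k\|_u\le2^{n\varepsilon_u}\|f\|_u^{n'}\|\Delta\|_u^{n-k}$. Hence
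$$s(\Delta_k)\le n's(f)+ns(\Delta)+nw\le3Bs(\Delta).$$
Replace $\Delta$ by $\Delta_k$ and continue.
\end{proof}

\begin{lemma}\label{constant}
Suppose $w\ge B^c$ for a suitable $c$. Then at most one $\xi_j$ is constant in case {\rm(A)}, and none in case {\rm(B)}. In particular $I\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose $\xi_j=z_j$. Adjoin a free variable $x'$ of weight $w_j$ and with value $z_j$, and apply Lemma \ref{eliminate} to $x'-x_j$. We get a non-zero multiple of $x'-z_j$ of size at most $B^cw_j$. By \eqref{gelfond}, $\h(z_j)\le B^cw_j/w$.

In case (B) this contradicts $\h(z_j)\ge w_j$. In case (A), two constant coordinates would satisfy $\h(z_i),\h(z_j)\le B^c$. Since $R_0\le c\max(1,|z_0|_v)$, we also have
$$0<|z_i-z_j|_v\le c\max(1,|z_i|_v)\exp(-w/n_v).$$
Liouville's inequality then gives $w\le2\h(z_i)+\h(z_j)+c$, a contradiction.
\end{proof}

\subsection{Last step}

For a polynomial $f$, write $\ord_zf=\ord f(z+t)$.

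\begin{lemma}\label{zero}
Let $\Delta\in K[x_I]$ be non-constant with $s(\Delta)\le B_1\ord_z\Delta$, where $B_1\ge2$. There is $f\in K[x_I]$ such that $f(z)=0$, some first partial derivative of $f$ is non-zero at $z$, and $s(f)\le B_1^cw_i$ for every $x_i$ occurring in $f$.
\end{lemma}

\begin{proof}
We use induction on the number of variables occurring in $\Delta$. By \eqref{gelfond} and the additivity of $\ord_z$, some irreducible factor $f$ satisfies $s(f)\le B_2\ord_zf$, with $B_2=cB_1\ge1$. In particular $f(z)=0$. Let $x_j$ have least weight among the variables of $f$. If $\ord_zf<2w_j$, the terms of least weight of $f(z+t)$ are linear and $s(f)\le2B_2w_j$, so $f$ is as required.

Otherwise put $a=\lfloor(\ord_zf)/w_j\rfloor\ge2$ and $n=\deg_{x_j}f$. Then $nw_j\le s(f)\le B_2(a+1)w_j$. The resultant $R=\operatorname{Res}_{x_j}(f,\partial f/\partial x_j)$ is non-zero, and $s(R)\le3ns(f)$.

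Write its Sylvester matrix in powers of $x_j-z_j$. Every entry in the column of $(x_j-z_j)^k$ has order at least $(a-1-k)w_j$ at $z$. With $b=\min(a-1,n)$, the first $b$ columns give
$$\ord_zR\ge w_j\sum_{k=0}^{b-1}(a-1-k)\ge abw_j/2.$$
Since $n/b\le3B_2$, we obtain $s(R)\le27B_2^2\ord_zR$. The polynomial $R$ vanishes at $z$, so it is non-constant, and it involves fewer variables than $\Delta$. The induction hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}]
For large $N$, Lemmas \ref{wronskian} and \ref{eliminate} give a non-zero $\Delta^*\in K[x_I]$ with $\ord_z\Delta^*\ge N/2$ and $s(\Delta^*)\le(B\Theta)^cN$. Append to the chart the polynomial supplied by Lemma \ref{zero}.
\end{proof}

\section{Estimates}\label{est}

We keep the notation of Section \ref{constr}.

\begin{lemma}\label{radii}
There are radii $\rho_u=(\rho_{i,u})_{i\in I}$ in $(0,1]$, equal to $1$ for almost all $u$, with
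\begin{equation}\label{cost}
\sum_un_u\log(1/\rho_{i,u})\le B^cw_i,
\end{equation}
such that the following hold for the norms $\|\cdot\|_{u,\rho_u}$.
\begin{itemize}
\item[$(i)$] Each $\xi_j$ has norm at most $2^{\varepsilon_u}\max(1,|z_j|_u)$.
\item[$(ii)$] At a finite place, the terms of index $k\le n$ of the series $U(z_j,\xi_j)$ and $U(\xi_j,z_j)$ have norm at most $|d_n|_u^{-1}$. If $u$ is infinite or $u=v$, the terms of index $k$ have norm at most $c2^{-k}$.
\item[$(iii)$] At the place $v$, the value of $Y_kX_i^k$ at $\xi$ has norm at most $c^{k+1}\exp(-kw_i/n_v)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\in J$ put
$$\rho_{j,u}=c_u^{-1}\min(1,|T(z_j)|_u)\max(1,|z_j|_u)^{-c},$$
where $c_u=c$ if $u$ is infinite or $u=v$, and $c_u=1$ otherwise. At $v$, multiply this further by $\min(1,R_0)\exp(-w_j/n_v)$. These numbers satisfy \eqref{cost}, because $\h(z_j)\le\kappa w_j$. If $c$ is large and $\xi_j-z_j$ has norm at most $\rho_{j,u}$, then $1/T(\xi_j)$ has norm at most $2^{\varepsilon_u}/|T(z_j)|_u$. Assertions $(i)$--$(iii)$ then follow from the bounds on the degrees, coefficients and denominators of $\Gamma_k$ and $Y_k$.

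It remains to shrink the radii of the free variables so that these bounds on $\xi_j-z_j$ hold. We treat $f_1,\dots,f_\sigma$ in turn. For $f=f_a$ and $j=j_a$, using variables $t_i$ for all $i\in J$, write
$$f(z+t)/(\partial f/\partial x_j)(z)=t_j-\varphi(t).$$
Let $A_u\ge1$ be the norm of this polynomial at $u$. Then
$$\sum_un_u\log A_u=\h(f(z+t))\le c\kappa s(f).$$
For each other variable $x_i$ occurring in $f$, replace $\rho_{i,u}$ by $\min(\rho_{i,u},\rho_{j,u}A_u^{-2})$. Since $w_j\le s(f)\le Bw_i$, the bound \eqref{cost} persists with a larger $c$.

Every monomial of $\varphi$ is divisible by $t_j^2$ or by one of these $t_i$. Starting from $0$, the iterates of $t_j\mapsto\varphi(t)$ therefore all have norm at most $\rho_{j,u}/A_u$. So does their formal limit, which is the solution $t_j$ of $f(z+t)=0$. Composing these solutions gives $\xi-z$, with the required bounds.
\end{proof}

\begin{proposition}\label{vanish}
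There are constants $c_1,c_2$ such that, if $\Theta=B^{c_1}$ and $w\ge B^{c_2}$, then $\ord g>N$ for all large $N$.
\end{proposition}

\begin{proof}
Order the monomials in $t$ by weight, and then lexicographically. Let $\psi t^k$ be the least term of $g$, and suppose $|k|_w\le N$. Put
$$\Pi_u=\|P\|_u\,\rho_u^{-k}\prod_{i\in I}\bigl(2^{\varepsilon_u}\max(1,|z_i|_u)\bigr)^{N/w_i}.$$
By \eqref{cost}, $\sum_un_u\log\Pi_u\le\h(P)+B^cN$.

The $g_l$ are fixed polynomials of degree at most $2qD$ in the entries of the $U(z_j,\xi_j)$ and $U(\xi_j,z_j)$. Since $\ord(\xi_j-z_j)\ge w$, only terms of index at most $N/w$ in these series contribute to $\psi$. Lemma \ref{radii} $(i)$ and $(ii)$ give
\begin{equation}\label{others}
|\psi|_u\le C_u\,\Pi_u\,|d_{\lfloor N/w\rfloor}|_u^{-2qD(1-\varepsilon_u)},
\end{equation}
where the $C_u$ are independent of $N$ and almost all equal $1$.

At $v$ we use \eqref{remainder}. By Lemma \ref{radii} $(iii)$, the term of $M_{lj}$ of multidegree $n$ in the $X_i$, evaluated at $\xi$, has norm at most
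$$O(1)\,(|n|+1)^{O(1)}c^{|n|}\exp(-|n|_w/n_v),\qquad |n|=\sum_i n_i\le|n|_w/w.$$
By Proposition \ref{approx}, only the terms with $|n|_w>\Theta N$ contribute to $R_j(\xi)$. For $w\ge c$, the sum of their bounds is $O(\exp(-\Theta N/(2n_v)))$. The $g_j$ have finite norm at $v$. The least term of $M(\xi)g$ is $\psi t^k$ times the least term of $M(\xi)$, which is independent of $N$. Hence
\begin{equation}\label{atv}
|\psi|_v\le O(1)\,\Pi_v\exp(-\Theta N/(2n_v)).
\end{equation}

Apply the product formula to $\psi$, using \eqref{atv} at $v$ and \eqref{others} elsewhere. With the bounds on $q$ and $\h(P)$, it gives
$$\Theta N/2\le B^cN+(B\Theta)^cN/w+O(1).$$
Choose $c_1$ so that $\Theta\ge2B^c+4$, and then $c_2$ so that $w\ge(B\Theta)^c$. The inequality is then false for large $N$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{fixed}}\label{proof}

We first state what the preceding sections prove for a general system.

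\begin{theorem}\label{general}
In either situation {\rm(A)} or {\rm(B)}, there is an effectively computable $C$, depending only on $m$, $D$, $A$, $T$, $\delta$ and $Y$, with the following property. Suppose $w\ge(2\kappa)^C$, and let $\lambda\in K[Z]$ have degree at most $D$ and vanish at $\tau$. Then there is an irreducible variety $W\subset\mathbb A^J$ containing $z$, smooth at $z$ and of degree at most $(2\kappa)^C$, such that:
\begin{itemize}
\item[$(i)$] at most one coordinate is constant on $W$ in case {\rm(A)}, and none in case {\rm(B)};
\item[$(ii)$] $\lambda(\gamma\cdot\tau)=0$ for all $\gamma$ in some connected component of $\cG_W$.
\end{itemize}
\end{theorem}

\begin{proof}
Start with the empty chart and $B=2\kappa$. As long as $w\ge B^c$, Lemma \ref{constant} gives $(i)$ and $I\ne\emptyset$. If $(ii)$ fails, $\lambda$ is non-degenerate, and Propositions \ref{vanish} and \ref{extend} give a $B^c$-chart with one more polynomial. This can happen at most $m+1$ times. So $B\le(2\kappa)^c$ throughout, and a large $C$ ensures $w\ge B^c$ at every stage. The process ends at a chart satisfying $(ii)$.
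\end{proof}

We now return to the equation \eqref{eq}. We shall use the fact that a dominant morphism of smooth connected complex varieties maps the fundamental group onto a subgroup of finite index.

\begin{lemma}\label{curves}
There are finitely many exceptional curves of each degree. The only line which can be exceptional is $x_1+x_2=1$.
\end{lemma}

\begin{proof}
Suppose that there are infinitely many of some degree. Let $\mathcal T$ be a component of positive dimension of the Zariski closure of the set of their equations, taken up to scalars. Let $\mathcal S\to\mathcal T$ be the family of the smooth loci of the corresponding curves in $(\C\setminus\{0,1\})^2$. After shrinking $\mathcal T$, both spaces are smooth and the map is a topological fibre bundle \cite[Corollaire 5.1]{Ve}. Some fibre is still an exceptional curve; in particular the fibres are connected.

The fundamental group of that fibre has normal image in $\pi_1(\mathcal S)$, and $\mathcal S$ dominates the plane. So the identity component of the joint Galois group on the fibre is normal in $G^0\times G^0$. It projects onto both factors. Since $G^0$ is perfect, taking commutators with each factor shows that it is all of $G^0\times G^0$. This is a contradiction.

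Now take a line on which both coordinates are non-constant, other than the diagonal and $x_1+x_2=1$. It has a point with $x_1\in\{0,1\}$ and $x_2\notin\{0,1,\infty\}$. The local monodromy there is $(\gamma,1)$ with $\gamma$ not scalar. So the kernel of the second projection is a normal subgroup of $G$ containing the commutators of $\gamma$ with $G^0$. By Schur's lemma it has positive dimension. The group $G^0$ is almost simple, except for $\mathrm{SO}_4$, whose two factors are exchanged by the local monodromy at $1$, a reflection. Thus the kernel contains $G^0$, and the line is not exceptional.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{fixed}]
\emph{Reduction to {\rm(A)} and {\rm(B)}.} Write \eqref{eq} as a system for $\mathbf y={}^t(y,\theta y,\dots,\theta^{r-1}y)$. At a point of $K\setminus\{0\}$, these entries span the same $K$-space as the $y^{(s)}$. As $G^0$ is irreducible, the entries of any non-zero solution vector are linearly independent over the algebraic functions. Since $F$ is a $G$-function, Galochkin's condition holds.

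For Theorem \ref{main}, take $T=x(1-x)$ and $\delta=1$. Then $R_0\ge\frac12\min(|z_0|_v,|1-z_0|_v)$. We are in situation (A) with $w=\ell/2$ and with $2\kappa$ in place of $\kappa$. Put $r'=r$ and $\mathbf c=\mathbf y(z_0)$, so that $\mathbf y(z_i)=\tau_i\mathbf c$.

For Theorem \ref{fixed}, use $\varpi$ as the variable. By the theorem of Andr\'e, Chudnovsky and Katz \cite[\S3]{An2}, the solutions in $\Q(\zeta)((\varpi))$ are $G$-functions up to a power of $\varpi$. (Read $\Q$ for $\Q(\infty)$.) Multiply a basis of them by a common power $\varpi^n$. This gives a matrix $Y$ of $G$-functions with $r'\le r$ independent columns, and $\varpi^n\mathbf y=Y\mathbf c$ for some non-zero $\mathbf c\in\C_v^{r'}$. The system satisfied by $Y$ obeys Galochkin's condition, and its Galois group has identity component $G^0$. Adjoin to $K$ the chosen values of $\varpi$ at the $z_i$. This divides $n_v$ by at most $e^m$, and independence over the larger field implies independence over $K$. We are in situation (B) with $w_i\ge\ell_i/e^{m+1}$, and with $\kappa$ multiplied by a constant.

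In both cases we must study the linear relations among $1$ and the entries of $\tau_0\mathbf c,\dots,\tau_m\mathbf c$, where $\tau_0$ is the identity matrix of order $r'$. Each $\tau_i$ has rank $r'$.

\emph{Polynomial relations among the $\tau_i$.} Let $G_j$ be the Galois group of the system acting on the fibre at the $j$-th point. Consider the finitely many irreducible varieties
\begin{equation}\label{cosets}
\mathcal O=\prod_{i=1}^mG_i^0\gamma_i\tau_i\qquad(\gamma_i\in G_i).
\end{equation}
We claim that any $\lambda\in K[Z]$ of degree at most $r$ which vanishes at $\tau$ vanishes on one of them.

Take $W$ from Theorem \ref{general}, with $D=r$. Project it to the plane of two non-constant coordinates, using the original variable $x$. The closure of the image is either the plane or a curve of degree at most $2e\deg W$ through $(z_i,z_j)$. Such a curve is not the diagonal, and it is not exceptional if $C$ is large enough. Hence $\cG_W^0$ projects onto $G_i^0\times G_j^0$. It also projects onto $G_j^0$ for each non-constant coordinate. A subalgebra of a product of perfect Lie algebras which projects onto every pair of factors is the whole product, as one sees by taking iterated brackets. So $\cG_W^0$ is the product of the $G_j^0$ over the non-constant coordinates.

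This proves the claim in case (B). In case (A), the identity $U(x,z_0)=U(x,z_i)\tau_i$ gives $\tau_iG_0\tau_i^{-1}=G_i$. If one coordinate $x_i$ with $i\ge1$ is constant, the action of $G_0^0$ on the right therefore replaces the missing factor $G_i^0$. In all cases the image of a component of $\cG_W$ under $\gamma\mapsto\gamma\cdot\tau$ is one of the varieties \eqref{cosets}. The claim follows.

\emph{Elimination of $\mathbf c$.} Let $\mathcal N$ be the $K$-vector space of relations
$$\phi_*+\sum_{i=0}^m\phi_i\tau_i\mathbf c=0,$$
where $\phi_*\in K$ and the $\phi_i$ are rows over $K$. Let $\mathcal N_i$ be the subspace with $\phi_j=0$ for $j>i$. Thus $\mathcal N_{-1}=0$. Put $\nu_i=\dim\mathcal N_i/\mathcal N_{i-1}$. Put $\nu_i^*=\min(1,\nu_i)$ if $i\ge1$ and $G^0=\mathrm{SO}_r$, and $\nu_i^*=\nu_i$ otherwise. We shall prove that
\begin{equation}\label{count}
\nu_0^*+\dots+\nu_m^*\le r'.
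\end{equation}

Suppose not. Choose a basis of $\mathcal N$ adapted to the filtration, and form the matrix $\mathsf M(Z)$ with rows $(\phi_*,\sum_i\phi_iZ_i)$, where $Z_0=\tau_0$. Omit the first column if it is zero. The matrix has at least as many rows as columns. It has a non-trivial kernel at $Z=\tau$, so its maximal minors vanish there. They have degree at most $r$.

Fix $\mathcal O$ as in \eqref{cosets}. We bound the dimension of the set of pairs consisting of a point $Z\in\mathcal O$ and a line in the kernel of $\mathsf M(Z)$. The relations in $\mathcal N_0$ confine the line to a projective space of dimension at most $r'-\nu_0$. Fix the line and a generator of it. By our convention on the first column, the last $r'$ coordinates of the generator form a non-zero vector $\mathbf c'$. Given $Z_1,\dots,Z_{i-1}$, the relations in $\mathcal N_i$ confine $Z_i\mathbf c'$ to an affine subspace of codimension $\nu_i$.

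This is a condition of codimension at least $\nu_i^*$ on $Z_i$. Indeed, $\mathrm{SL}_r$ and $\mathrm{Sp}_r$ are transitive on non-zero vectors. For $\mathrm{SO}_r$, the orbit of a non-zero vector is irreducible and lies in no affine hyperplane.

The set of pairs thus has dimension at most $\dim\mathcal O+r'-\sum\nu_i^*<\dim\mathcal O$. So on each $\mathcal O$ some maximal minor is not identically zero. A suitable integral combination of the minors vanishes identically on none of the finitely many $\mathcal O$. Since it vanishes at $\tau$, this contradicts the claim, and \eqref{count} is proved.

\emph{Conclusion.} Delete the points with $\nu_i>0$. By \eqref{count} there are at most $r$ of them. No relation remains, because the last index $i$ occurring in a non-zero relation has $\nu_i>0$. If $G^0\ne\mathrm{SO}_r$, then \eqref{count} gives $\dim\mathcal N\le r$, which is Theorem \ref{main} $(ii)$. If the expansion of $y$ has coefficients in $K$, then $\mathbf c\in K^{r'}$ and $\nu_0=r'$. In that case \eqref{count} forces $\nu_i=0$ for all $i\ge1$.
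\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
$(i)$ Put $\kappa=\max(1,1/(n_v\varepsilon))$. Let $C$ be the constant of Theorem \ref{fixed} for $(r+1)m$ points, and take an integer $d\ge(2\kappa)^C$. By Northcott's theorem, all but finitely many $z\in K$ with $|z-\zeta|_v\le\mathrm H(z)^{-\varepsilon}$ satisfy the two inequalities of that theorem. By Lemma \ref{curves}, each point has only finitely many partners on exceptional curves of degree at most $d$.

If no finite set $S$ worked, we could therefore choose successively $r+1$ disjoint families of $m$ such points, each carrying a linear relation, whose union is $d$-free. Deleting $r$ points leaves one family intact. This contradicts Theorem \ref{fixed}.

$(ii)$ When $\mathrm H(\beta)$ is large, the $z_i$ avoid $S$ and satisfy the inequality of $(i)$, both taken for $\varepsilon/2$. For $i\ne j$, the pair $(z_i,z_j)$ moves injectively along a fixed line, which is not exceptional by Lemma \ref{curves}. This line meets the exceptional curves of degree at most $d$ in finitely many points. So $(i)$ applies to all but finitely many $\beta$.
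\end{proof}

\end{document}
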